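\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ra}{\rho_\alpha}

\begin{document}
\title{\bf Spectral stability of Woodall's theorem\\ for all orders and cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\begin{minipage}{140mm}\small
\noindent{\bf Abstract:}
Li and Ning proved a stability version of Woodall's theorem on cycles of length $n-k$, for $n$ at least quadratic in $k$, and deduced spectral conditions for such cycles. We prove a spectral stability theorem for $C_\ell$-free graphs of order $n$ which holds for all $n\ge\ell\ge5$ and for the matrix $\alpha D+(1-\alpha)A$ with any $0\le\alpha<1$. It has a version at every level $2\le d\le(\ell-1)/2$, each with the best possible threshold. The key step is that, above the spectral radii of two explicit graphs, a graph without $C_\ell$ has no longer cycle either. As consequences we find the extremal graphs for all $n,\ell,\alpha$ and solve the $A_\alpha$-version of Nikiforov's problem on consecutive cycle lengths. We also determine the pairs $(n,k)$ with $k\ge2$ and $n\ge2k+7$ for which the edge stability theorem of Li and Ning is true.
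\end{minipage}\end{center}

\section{Introduction}

How dense can a graph be if it has no cycle of a given length? For long cycles this question of Erd\H{o}s was answered by Woodall.

\begin{thm}[Woodall \cite{W}]
A graph of order $n\ge2k+3$ with more than $\binom{n-k-1}2+\binom{k+2}2$ edges contains $C_\ell$ for every $\ell\in[3,n-k]$.
\end{thm}

Put $L_{n,k}=K_1\vee(K_{n-k-1}+K_k)$, so that $L_{n,k+1}$ attains Woodall's bound. Let $\mathcal F_{n,k}$ consist of the graphs of order $n$ obtained from $K_{n-k}$ by attaching cliques at single vertices. Li and Ning described the graphs which come close to the bound. We quote their result for $k\ge2$, writing $m(n,k)=\binom{n-k-2}2+\binom{k+3}2$.

\begin{thm}[Li and Ning \cite{LN}]\label{LN}
Let $k\ge2$ and $n\ge\max\{6k+17,\frac{(k+4)(k+5)}2\}$. A $C_{n-k}$-free graph of order $n$ with at least $m(n,k)$ edges is $L_{n,k+2}$ or a subgraph of a member of $\mathcal F_{n,k+1}$.
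\end{thm}

Let $\ra(G)$ be the largest eigenvalue of Nikiforov's matrix $A_\alpha(G)=\alpha D(G)+(1-\alpha)A(G)$ \cite{N17}. Thus $\rho_0$ is the spectral radius and $2\rho_{1/2}$ is the signless Laplacian spectral radius. The paper \cite{LN} has two spectral results. The first answers a question of Ge and Ning \cite{GN}: for $\alpha\in\{0,\frac12\}$ and $n$ at least quadratic in $k$, every $G\ne L_{n,k}$ with $\ra(G)\ge\ra(L_{n,k})$ has all cycle lengths up to $n-k+1$. The second concerns a problem of Nikiforov \cite{N08}: the condition $\rho_0(G)>\sqrt{\lfloor n^2/4\rfloor}$ forces all lengths up to $(\frac14-o(1))n$. Zhang \cite{Z} raised $\frac14$ to $\frac13$, and Ning and Zhai \cite{NZ} reached the optimal constant $\frac{3-\sqrt5}2$.

For fixed $\ell$ and large $n$, the extremal $C_\ell$-free graphs were found in \cite{N08,CDT} for $\alpha=0$ and in \cite{Y,NY} for $\alpha=\frac12$. Kuang, Liu, Sun, Wang and Zeng \cite{KL} treated large even $\ell$ with $\alpha\le1-\varepsilon$ and $n\ge C_\varepsilon\ell$. For $2$-connected graphs in which \emph{all} cycles of length at least $\ell$ are forbidden, sharp bounds were obtained in \cite{ALNS} and, with a minimum degree condition, in \cite{feas}.

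Our aim is a spectral counterpart of Theorem \ref{LN} with no restriction on the parameters. From now on,
\[
n\ge\ell\ge5,\qquad t=\lfloor(\ell-1)/2\rfloor,\qquad 0\le\alpha<1,\qquad\beta=1-\alpha .
\]

\begin{definition}
For $1\le s\le t$ let $W_s=W_{n,\ell,s}=K_s\vee(K_{\ell-2s}+(n-\ell+s)K_1)$, and call the vertices of $K_s$ its \emph{hubs}. Let $S=S_{n,\ell}=W_t$ and $T=K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$. Let $F=F_{n,\ell}=K_1\vee(pK_{\ell-2}+K_r)$, where $n-1=p(\ell-2)+r$ and $0\le r<\ell-2$. Put
\[
\mu=\ra(S)\ \text{ for even }\ell,\qquad \mu=\max\{\ra(S),\ra(T)\}\ \text{ for odd }\ell.
\]
A graph is \emph{$s$-reducible} if it can be reduced to exactly $\ell-s$ vertices by deleting, one at a time, zero or more vertices of current degree at most $s$.
\end{definition}

The graphs $W_s$ and $F$ have circumference less than $\ell$. Our first theorem says that above $\mu$ there is no difference between forbidding $C_\ell$ and forbidding all cycles of length at least $\ell$.

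\begin{thm}\label{gap}
Let $G\neq T$ be a $C_\ell$-free graph of order $n$ with $\ra(G)\ge\mu$. Then $G$ has no cycle of length at least $\ell$.
\end{thm}

Our main result is the following stability theorem.

\begin{thm}\label{stab}
Let $2\le d\le t$, and let $G$ be a $C_\ell$-free graph of order $n$ with
$\ra(G)\ge\max\{\mu,\ra(W_d)\}$.
Then one of the following holds:\\
(a) $G\in\{W_d,S,T\}$;\\
(b) $G$ has circumference less than $\ell$, and some block of $G$ is $s$-reducible with $1\le s<d$.
\end{thm}

The graphs in (a) are $2$-connected with minimum degree at least $d$, so they do not satisfy (b). Hence the threshold is best possible for all $n,\ell,d,\alpha$. For $d=2$, conclusion (b) gives a block of order exactly $\ell-1$, so $G$ is a subgraph of a member of $\mathcal F_{n,n-\ell+1}$, just as in Theorem \ref{LN}. For general $d$, the theorem determines in particular the maximum of $\ra$ over $2$-connected $C_\ell$-free graphs of minimum degree at least $d$. The same proof gives the extremal graphs.

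\begin{thm}\label{ext}
Let $G$ be a $C_\ell$-free graph of order $n$ with $\ra(G)\ge\max\{\mu,\ra(F)\}$. Then $G\in\{F,S,T\}$.
\end{thm}

This extends both spectral theorems of \cite{LN}, and the theorem of Ning and Zhai.

\begin{cor}\label{cor}
Let $G$ be a graph of order $n$.\\
(a) If $k\ge1$, $n\ge\frac{3-\alpha}{1-\alpha}k+2$ and $\ra(G)\ge\ra(L_{n,k})$, then $G$ contains $C_j$ for every $j\in[3,n-k+1]$, unless $G=L_{n,k}$.\\
(b) Let $\alpha<\frac12$ and $\gamma=\frac{3-4\alpha-\sqrt{5-12\alpha+8\alpha^2}}{2(1-\alpha)}$. There is a constant $M=M(\alpha)$ such that, for large $n$, the condition $\ra(G)>\ra(T)$ forces $C_j$ for every $j\in[3,\gamma n-M]$. This is false with $\gamma n+M$ in place of $\gamma n-M$.
\end{cor}

The graph $S$ is also the only obstacle to Theorem \ref{LN} itself. This is a short deduction from theorems of Bondy and Kopylov.

\begin{thm}\label{edge}
Let $k\ge2$ and $n\ge2k+7$. A $C_{n-k}$-free graph $G$ of order $n$ with $e(G)\ge m(n,k)$ and $e(G)>e(S_{n,n-k})$ is $L_{n,k+2}$ or has a block of order $n-k-1$. The conclusion of Theorem \ref{LN} holds for the pair $(n,k)$ if and only if either\\
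(a) $n-k$ is odd and $(n-3k-8)^2>8k+17$; or\\
(b) $n-k$ is even and $n-3k\notin\{4,6,8,10\}$.
\end{thm}

We follow Nikiforov \cite{N10} in studying the paths with both ends in the neighbourhood of one vertex, and Kopylov \cite{K} in deleting vertices of small degree. Weighted estimates of this kind also appear in \cite{KL}. The additional ingredient here is that a dense piece of the neighbourhood, together with a long cycle, forces many vertices which contribute almost nothing to the eigenvalue.

We write $+$ for disjoint union, $\vee$ for join and $c(G)$ for circumference. Bridges count as blocks. Section \ref{s2} proves Theorem \ref{edge}, Section \ref{s3} proves Theorem \ref{gap}, and Section \ref{s4} proves Theorems \ref{stab} and \ref{ext}. Corollary \ref{cor} is derived in Section \ref{s5}, and the last section says what remains open.

\section{Woodall's theorem revisited}\label{s2}

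\begin{lem}[Bondy \cite{B}]\label{bondy}
If $G$ has order $n$ and $e(G)>n^2/4$, then $G$ contains $C_j$ for every $j\in[3,c(G)]$.
\end{lem}

\begin{lem}[Kopylov \cite{K}; see {\cite[Theorem 5.1]{FKL}}]\label{kop}
A $2$-connected graph with at least $\ell$ vertices and circumference less than $\ell$ is $s$-reducible for some $2\le s\le t$.
\end{lem}

The lemma is stated in \cite{FKL} for edge-maximal graphs, and its conclusion passes to spanning subgraphs.

\medskip\noindent{\bf Proof of Theorem \ref{edge}.}
Put $\ell=n-k$ and $m=m(n,k)$. Since $4m=n^2-1+(n-2k-5)^2>n^2$, Lemma \ref{bondy} gives $c(G)<\ell$. The orders $n_i$ of the blocks satisfy $\sum(n_i-1)\le n-1$. Let $N$ be the largest of them. If $N\le\ell-2$, then convexity gives $e(G)\le m$, with equality only for $L_{n,k+2}$. If $N\ge\ell$, then by Lemma \ref{kop}
\[
e(G)\le\binom{\ell-s}2+s(N-\ell+s)+\binom{n-N+1}2
\]
for some $2\le s\le t$. The right side is convex in $s$ and in $N$, so we may take $s\in\{2,t\}$ and $N\in\{\ell,n\}$. For $N=n$ it equals $\binom{\ell-2}2+2(k+2)<m$ or $e(S)$. For $N=\ell$ it is at most $\binom{\ell-2}2+5+\binom{k+1}2<m$. Each case is a contradiction, which proves the first assertion.

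As $S$ is $2$-connected, the conclusion of Theorem \ref{LN} therefore holds exactly when $m>e(S)$. Finally, $8(m-e(S))$ equals $(n-3k-8)^2-8k-17$ for odd $\ell$, and $(n-3k-4)(n-3k-10)$ for even $\ell$.\qed

\section{A missing cycle length}\label{s3}

We need two classical results and a lemma on paths.

\begin{lem}[Faudree and Schelp \cite{FS}]\label{fs}
In a graph of order $N$ and minimum degree at least $(N+1)/2$, any two vertices are joined by a path on $i$ vertices for every $5\le i\le N$.
\end{lem}

\begin{lem}[P\'osa \cite{P}]\label{posa}
In a graph of order $N\ge3$ and minimum degree at least $(N+m)/2$, every linear forest with $m$ edges lies on a Hamilton cycle.
\end{lem}

The even case of the next lemma is proved in \cite[Section 2.2]{KL} by another argument.

\begin{lem}\label{path}
Let $K$ be a connected graph whose vertices are partitioned into $A$ and an independent set $B$. Suppose that the degrees are at least $t$ in $A$ and at least $t+1$ in $B$, and that no path on exactly $\ell-1$ vertices has both ends in $A$. Then $|K|\le\ell-2$, or $\ell$ is odd and $A$ is independent.
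\end{lem}

\begin{proof}
Put $p=\ell-1\in\{2t,2t+1\}$ and assume $|K|\ge p$.

\underline{Case A. There is a cycle $Z=z_1\dots z_m$ with $m\ge p$.} We have
\[
z_i\in A\Rightarrow z_{i+p-1}\in B\Rightarrow z_{i+p}\in A\Rightarrow z_{i+1}\in B .
\]
So $Z$ alternates between $A$ and $B$, and $p=2t$. Suppose that $A$ spans an edge. It suffices to find a path on at least $p$ vertices with both ends in $A$ and exactly one edge inside $A$, since such a path can be trimmed, two vertices at a time, to exactly $p$ vertices.

If such an edge is a chord $z_1z_j$, take $z_{j-1}\dots z_1z_j\dots z_m$. For $m>p$ delete both ends. For $m=p$ delete $z_m$ and add a neighbour of $z_{j-1}$ outside $Z$; one exists because $|Z\cap A|=t$. If there is no such chord, start with an edge inside $A$ nearest to $Z$, follow a shortest path to $Z$, go round $Z$, and delete the last vertex if it is in $B$.

\underline{Case B. $c(K)<p$.} Let $v_1\dots v_m$ be a longest path. If $\deg v_1+\deg v_m\ge m$, then its vertices span a cycle, and connectivity gives $m=|K|\ge p$, which is impossible. So $m>\deg v_1+\deg v_m\ge2t$. If $m=p$, both ends have degree $t$ and lie in $A$. Hence $m>p$. All neighbours of $v_1$ are among $v_2,\dots,v_{p-1}$.

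Suppose $v_p\in A$. For each neighbour $v_i$ of $v_1$, the path $v_{i-1}\dots v_1v_i\dots v_p$ shows $v_{i-1}\in B$. So $v_1\in B$ and no two of its neighbours are consecutive. This gives $\deg v_1\le t$, a contradiction.

Thus $v_p\in B$, and in turn $v_{p+1}\in A$, $v_2\in B$ and $v_1\in A$. For each neighbour $v_i$ of $v_1$ with $i\ge3$, the path $v_{i-2}\dots v_1v_i\dots v_{p+1}$ shows $v_{i-2}\in B$. Again no two neighbours of $v_1$ are consecutive. Hence $p=2t+1$, the neighbours are $v_2,v_4,\dots,v_{2t}$, and $v_2,v_4,\dots,v_{2t-2}\in B$. Now $v_2$ has a neighbour $w\in A$ other than $v_1,v_3,\dots,v_{2t-1}$. If $w=v_{2t}$, the path $v_{2t-1}\dots v_2v_{2t}v_{2t+1}v_{2t+2}$ is forbidden. Otherwise $wv_2v_1v_{2t}\dots v_3$ is forbidden.
\end{proof}

For a connected graph $G$ of order $n$, write $\rho=\ra(G)$. Let $x$ be its positive eigenvector with largest entry $x_u=1$. We call $x_v$ the \emph{weight} of $v$ and put $x(R)=\sum_{v\in R}x_v$. Then
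\begin{equation}\label{eig}
\rho x_v=\sum_{w\sim v}(\alpha x_v+\beta x_w),\qquad
x^{\top}A_\alpha(G)x=\sum_{vw\in E(G)}(\alpha x_v^2+\alpha x_w^2+2\beta x_vx_w).
\end{equation}
We use the Rayleigh principle and the Perron--Frobenius theorem freely. In particular, if $G'$ is connected and $y>0$ satisfies $A_\alpha(G')y\ge\rho y$ with strict inequality somewhere, then $\ra(G')>\rho$.

\begin{lem}\label{norm}
Let $\mathcal G$ be a class of graphs of order $n$ which is closed under adding a bridge, completing a block of order less than $\ell$, and moving a branch from a cut-vertex to another vertex. If $G$ maximizes $\ra$ in $\mathcal G$, then $G$ is connected, every block contains $u$, and every block of order less than $\ell$ is complete.
\end{lem}

\begin{proof}
Only the second assertion needs proof. Suppose that $v\ne u$ is a cut-vertex and $C$ is a component of $G-v$ with $u\notin C$. Replace each edge $vw$, $w\in C$, by $uw$. This keeps the blocks up to isomorphism and does not decrease the quadratic form in \eqref{eig}. By maximality, $x$ is an eigenvector of the new graph for $\rho$. But the sum in the equation at $u$ has increased.
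\end{proof}

Put $A=N(u)$, $B=V(G)\setminus(A\cup\{u\})$ and $X=x(A)$, so that $\rho=\alpha|A|+\beta X$. Let $H$ be $G-u$ with the edges inside $B$ deleted. For $R\subseteq V(H)$ write $R_A=R\cap A$ and $R_B=R\cap B$, and define
\[
\sigma(R)=\sum_{vw\in E(G[R_A])}(x_v+x_w)+e(R_A,R_B)-(t-1)\big(|R_A|+x(R_A)\big)-t|R_B| .
\]
The function $\sigma$ is additive over the components of $H[R]$. The following properties are direct from the definition.

\begin{itemize}
\item[(P1)] Deleting from $R$ a vertex $v$ of degree $j$ in $H[R]$ increases $\sigma$ by at least $(t-1-j)(1+x_v)$ if $v\in A$, and by exactly $t-j$ if $v\in B$.
\item[(P2)] $\sigma(R)+t(t-1)\le(|R_A|-t)\big(x(R_A)+|R_B|-t+1\big)$, with equality if and only if $R_A$ is a clique completely joined to $R_B$.
\item[(P3)] If a component $D\subseteq A$ of $G-u$ is a clique of order $m<n-1$, then its vertices have weight $z=\frac{\beta}{\rho-m+\beta}\le\frac1{\rho-m+1}<1$, and $\sigma(D)=m((m-t)z-t+1)$.
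\end{itemize}

Put $\tau=0$ for odd $\ell$, and $\tau=2\beta t/(\ra(S)-\alpha t-1)$ for even $\ell$. In the even case $S$ properly contains $K_{t+2}$, so $0<\tau<2$. Define
\[
\phi(z)=(z-t)(z-\alpha(n-1))/\beta+z-t(n-t).
\]

\begin{lem}\label{main}
We have $\phi(\ra(S))=\tau$. If $G$ is connected and $\rho\ge\ra(S)$, then $\phi(\rho)\ge\tau$ and
\begin{equation}\label{key}
\sigma(H)+t(t-1)\ \ge\ \phi(\rho)+\tfrac\alpha\beta(\rho-t)|B| .
\end{equation}
Equality in \eqref{key} requires $x_w=1$ for every $w\in B$ with a neighbour in $A$.
\end{lem}

\begin{proof}
Put $\Lambda=\alpha X+\beta|A|+(t-1)(|A|+X)+t|B|$. Sum the eigenvalue equations over $A$, and bound the contribution $\alpha x_v+\beta x_w$ of each edge between $A$ and $B$ by $1$. This gives $\rho X\le\Lambda+\sigma(H)$. Substituting $\beta X=\rho-\alpha|A|$, we find
\begin{equation}\label{id}
\rho X-\Lambda=\phi(\rho)+\tfrac\alpha\beta(\rho-t)|B|-t(t-1).
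\end{equation}
So \eqref{key} holds for every connected graph, with equality if $B=\emptyset$. In $S$ the hubs have weight $1$, and for even $\ell$ the two vertices of degree $t+1$ have weight $\tau/2$. Hence $\sigma(H)+t(t-1)=\tau$ for $S$. Finally, $\ra(S)>\max\{t,\alpha(n-1)\}$, and $\phi$ increases in that range.
\end{proof}

Since $\rho\le n-1$, we have $\rho-\alpha(n-1)\le\beta\rho$. So $\rho\ge\ra(S)$ implies
\begin{equation}\label{low}
\rho(\rho-t+1)\ge t(n-t)+\tau .
\end{equation}
For $t\ge3$ we have $(2t+\frac12)(t+\frac32)<t(3t+1)$. Hence, when $\rho\ge\ra(S)$,
\begin{equation}\label{small}
\ell\text{ even},\quad n\ge4t+1,\quad\rho\le2t+\tfrac1{t-1}\quad\Longrightarrow\quad t=2,\quad n\le11 .
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{gap}.}
Let $G$ maximize $\ra$ among the $C_\ell$-free graphs of order $n$ with $c(G)>\ell$ other than $T$. Suppose that $\rho\ge\mu$. By Lemma \ref{norm}, $G$ is connected and each component $D$ of $G-u$ forms a block with $u$. Call $D$ \emph{long} if this block has a cycle longer than $\ell$. A long component exists.

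No path of $H$ on $\ell-1$ vertices has both ends in $A$. Hence a long $D$ has $D_B\ne\emptyset$, as well as $|D|\ge\ell$.

Delete from $H$, as long as possible, vertices of $A$ of degree at most $t-1$ and vertices of $B$ of degree at most $t$. The result does not depend on the order of deletion. We call its components \emph{cores}. By (P1), if $R$ is a union of components of $H$, then $\sigma(R)$ is at most the sum of $\sigma(K)$ over the cores $K\subseteq R$. Every core has $|K_A|\ge t+1$, and Lemma \ref{path} applies to it.

Call a core $K$ \emph{big} if $\ell$ is even, $|K|=2t$ and $|K_A|\ge2t-1$. If $|K|\le\ell-2$ and $K$ is not big, then $|K|\le2t-1$, or $|K|=2t$ and $|K_A|\le2t-2$. In both cases (P2) gives
\begin{equation}\label{notbig}
\sigma(K)\le0\qquad\text{and}\qquad\sigma(K)+t(t-1)\le(|K_A|-t+1)t-2 .
\end{equation}

\begin{claim}
Every core has at most $\ell-2$ vertices.
\end{claim}

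\begin{proof}
Otherwise $\ell$ is odd and some core has no edge inside $A$. Let $A_0\cup B_0$ be the union of all such cores, with $A_0\subseteq A$ and $B_0\subseteq B$. Put $A_1=A\setminus A_0$, $B_1=B\setminus B_0$, $X_i=x(A_i)$ and $b=|B_0|+1>t$. Let $E$ be the sum of $\alpha x_v+\beta x_w$ over the edges $vw$ with $v\in A_0$ and $w\in B_0\cup\{u\}$. Then
\[
E\le b(\alpha X_0+\beta|A_0|)\qquad\text{and}\qquad E\le\rho X_0 .
\]
By \eqref{notbig}, $\sigma(H)\le\sigma(A_0\cup B_0)$. So summing \eqref{eig} over $A$ gives
\begin{equation}\label{bip}
\rho X\le E+\sum_{v\in A_1}\big(\alpha x_v+\beta+(t-1)(1+x_v)\big)+t|B_1| .
\end{equation}
Put $X'=\alpha X+\beta|A|=\rho+(\beta-\alpha)(|A|-X)$.

If $\alpha\ge\frac12$, then $X'\le\rho$ and $E\le\alpha X_0+\beta|A_0|+\rho|B_0|$. Hence $\rho X-\Lambda\le(\rho-t)|B_0|-(t-1)|A_0|$. This contradicts \eqref{id}, because $|A_0|>t$.

Let $\alpha<\frac12$. The number $\ra(K_{j,n-j})$ is the larger root of $z^2-\alpha nz-(1-2\alpha)j(n-j)$. So $T$ is the unique best complete bipartite graph, and $\rho\ge\ra(T)$ gives
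\begin{equation}\label{kj}
(\rho-\alpha j)(\rho-\alpha(n-j))\ge\beta^2j(n-j)\qquad(1\le j<n),
\end{equation}
with equality only if $K_{j,n-j}=T$ and $\rho=\ra(T)$. For $j=|A|$ this reads $\rho X\ge(n-|A|)X'$.

We show that $A_1=B_1=\emptyset$. Suppose first that $b\ge2t$. Since $1+x_v\le2(\alpha x_v+\beta)$, each summand in \eqref{bip} is less than $b(\alpha x_v+\beta)$. Also $t<\rho\le X'$. So $\rho X<(b+|B_1|)X'=(n-|A|)X'$ unless $A_1=B_1=\emptyset$.

Suppose next that $b\le2t-1$, so that $\alpha b\le t-\beta$. The two bounds on $E$ agree when $X_0=X^*:=\beta b|A_0|/(\rho-\alpha b)$. After subtracting $(t-\beta)X_0$, one is nonincreasing in $X_0$ and the other is increasing. So $E-(t-\beta)X_0\le(\rho-t+\beta)X^*$, and \eqref{bip} yields
\[
X\le X^*+\frac{(t-\alpha)|A_1|+t|B_1|}{\rho-t+\beta}.
\]
Therefore
\[
\rho=\alpha|A|+\beta X\le|A_0|\Big(\alpha+\frac{\beta^2b}{\rho-\alpha b}\Big)+(|A_1|+|B_1|)\,\frac{\alpha(\rho-t)+\beta t}{\rho-t+\beta}.
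\]
The coefficient of $|A_0|$ is at most $\rho/(n-b)$ by \eqref{kj}. The last fraction is at most $\rho/(n-t)<\rho/(n-b)$, because $\phi(\rho)\ge0$. As $|A_0|+|A_1|+|B_1|=n-b$, we again get $A_1=B_1=\emptyset$.

Now $\rho X\le E\le(n-|A|)X'\le\rho X$. Thus $A$ is completely joined to $B\cup\{u\}$, and equality holds in \eqref{kj} for $j=|A|$. So $G\supseteq T$ and $\rho=\ra(T)$. Hence $G=T$, a contradiction.
\end{proof}

Fix a core $K$. Put $Q=G[K\cup\{u\}]$ and $|Q|=\ell-s$. Then $Q$ has minimum degree at least $t+1\ge\ell/2$, and $1\le s\le t\le|Q|-2$. An \emph{ear} is a path with distinct ends in $Q$ whose inner vertices lie outside $Q$. Its \emph{size} is the number of inner vertices. Call $K$ \emph{exceptional} if $t\ge3$, $|K|=2t$ and $|K_A|=t+1$. Such a core has $s=1$ and is not big.

\begin{claim}\label{noear}
No ear has size in $[s,\ell-3]$, except possibly size $\ell-4$ when $K$ is exceptional. No ear with adjacent ends has size $\ell-2$.
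\end{claim}

\begin{proof}
An ear of size $o$ and a path of $Q$ on $\ell-o$ vertices with the same ends would form a $C_\ell$. Any two vertices $v,v'$ of $Q$ have a common neighbour $z$ in $Q$. By Lemma \ref{fs}, it remains to show that $K$ is exceptional if no path of $Q$ on four vertices joins $v$ and $v'$.

In that case $z$ has no neighbour in $I=(N_Q(v)\cup N_Q(v'))\setminus\{v,v'\}$. Hence $t+1\le|Q|-|I|\le(2t+1)-t$. So $|Q|=2t+1$ and $|I|=t$, the vertices $v,v'$ are adjacent and joined to all of $I$, and $I$ is independent. Every vertex of $I\cup\{v,v'\}$ thus has degree $t+1$ in $Q$. Each of the other $t-1$ vertices needs a neighbour among these $t-1$, so $t\ge3$. If $u$ were one of them, then $v,v'\in B$ would have only $t$ neighbours in $H[K]$. So $|K_A|=\deg_Qu=t+1$.
\end{proof}

\begin{claim}\label{longear}
If $K$ lies in a long component $D$, then some ear has size at least $s$.
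\end{claim}

\begin{proof}
Take a cycle $Z$ longer than $\ell$ in the block $D\cup\{u\}$. If $|Z\cap Q|\le1$, then by $2$-connectivity some ear contains half of $Z$, and its size exceeds $t$. Otherwise $Z$ consists of ears and edges of $Q$, and the ears have total size at least $s$. Suppose that each has size less than $s$.

Choose a minimal family of these ears with total size at least $s$, say $m\ge2$ ears of total size $s+j$. Each has size at least $j+1$, so $s\ge m+(m-1)j\ge m+j$. They have $m+s+j\le2s<\ell$ edges and so do not cover $Z$. Replacing each by an edge between its ends gives a linear forest with $m$ edges on $V(Q)$; add these edges to $Q$.

Delete $j$ vertices of $Q$ outside this forest. This is possible because $2m+j\le s+2\le|Q|$ when $j\ge1$. The remaining graph has $\ell-s-j$ vertices and minimum degree at least $\ell/2-j\ge(\ell-s-j+m)/2$. By Lemma \ref{posa} it has a Hamilton cycle through the forest. Restoring the ears gives a $C_\ell$, a contradiction.
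\end{proof}

\begin{claim}\label{isol}
Let $K$ lie in a long component $D$, and put $g=|K_A|-t+1$. Then $D_B$ contains $g-1$ isolated vertices of $H$ and a further vertex of degree at most $1$ in $H$. If $K$ is big, then $|D|\ge4t$.
\end{claim}

\begin{proof}
Among the ears of size at least $s$ choose a shortest one, $w_0w_1\dots w_{o+1}$, with $w_0\ne u$. Its inner vertices lie in $D$. By Claim \ref{noear}, $o\ge\ell-2$, or $K$ is exceptional and $o=\ell-4$. This gives the last assertion.

Let $s\le i\le s+g-1$. Then $i\le\ell-1-t$, and $i\le\ell-2-t$ if $w_0\in B$. If $K$ is exceptional, then $i+1\le3<\ell-4$. In all cases $i<o$. By Claim \ref{noear}, no ear has size $i$, and no ear from $w_0$ to $u$ has size $i+1$. In particular $w_i\in B$.

Let $y\in A$ be adjacent to $w_i$. Then $y=w_h$ for some $h<i$, since otherwise $w_0\dots w_iy$ or $w_0\dots w_iyu$ is an excluded ear. Moreover $h<s$, because $w_s,\dots,w_i\in B$. If $h\le i-2$, the edge $w_hw_i$ gives a shorter ear of size at least $o-i+1$. This is at least $s$: that is clear for $s=1$, and otherwise $o-i+1\ge(\ell-2)-(\ell-1-t)+1=t$. So $h=i-1$, which forces $i=s$. The vertices $w_s,\dots,w_{s+g-1}$ are as required.
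\end{proof}

These $g$ vertices lie in no core, and deleting them increases $\sigma$ by at least $gt-1$.

\begin{claim}\label{neg}
If a long component $D$ contains no big core, then $\sigma(D)\le-t(t-1)$. If equality holds, then each vertex of $D_B$ has exactly $t$ neighbours in $A$, and each vertex of $D_A$ has at least $t-1$ neighbours in $A$.
\end{claim}

\begin{proof}
If $D$ contains a core, the strict inequality follows from Claim \ref{isol} and \eqref{notbig}. If $|D_A|<t$, it follows from (P2), because $|D_B|\ge t$. Otherwise run the deletion process in $D$ until exactly $t$ vertices of $A$ remain, and apply (P1) and (P2).

Suppose that equality holds. Then each deleted vertex of $A$ had exactly $t-1$ remaining neighbours, all in $A$, and each deleted vertex of $B$ had exactly $t$. What remains is a $t$-clique in $A$ completely joined to the remaining vertices of $B$. The assertion follows.
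\end{proof}

\begin{claim}\label{big}
If $\rho\ge2t+\frac1{t-1}$, then every component $R$ of $H$ has $\sigma(R)\le0$.
\end{claim}

\begin{proof}
By \eqref{notbig} we may assume that $R$ contains a big core $K$. Here $s=1$, and no ear has size $1$ or $2$. So $R$ consists of $K$ and, say, $m$ vertices of $B$ of degree $1$ in $H$. Thus $\sigma(R)=\sigma(K)-(t-1)m$.

Put $b=|K_B|\in\{0,1\}$ and $Y=|K_A|-x(K_A)$. Summing \eqref{eig} over $K_A$ gives
\[
\rho\,x(K_A)\le(|K_A|-1)x(K_A)+(b+1)|K_A|+m ,
\]
that is, $(\rho-2t)x(K_A)\le(b+1)Y+m$. Hence $2t-b-Y\le(t-1)((b+1)Y+m)$.

If $b=0$, then $tY+(t-1)m\ge2t$, and (P2) gives $\sigma(R)\le t(2-Y)-(t-1)m\le0$. If $b=1$, then $Y+m\ge1$, and (P2) gives $\sigma(R)\le(t-1)(1-Y-m)\le0$.
\end{proof}

Now fix a long component $D$. Note that $B\ne\emptyset$.

\underline{Case A. Every component of $H$ has $\sigma\le0$.} By \eqref{key}, every union $R$ of components of $H$ has $\sigma(R)\ge\tau-t(t-1)$. If $D$ contains a big core, then $\tau>0$, while Claim \ref{isol} gives $t-1$ isolated vertices of $B$ with total $\sigma$-value $-t(t-1)$. So $D$ contains no big core.

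Equality must then hold in Claim \ref{neg} and in \eqref{key}. Hence $\ell=2t+1$, $\alpha=0$, $\phi(\rho)=0$, and all vertices of $D_B$ have weight $1$. Each $w\in D_B$ thus has $\rho\le\deg w\le t+|B|-1$. Also $\rho\le|A|$, so $n-t\ge2(\rho-t+1)$. Together with $\rho(\rho-t+1)=t(n-t)$ this gives $\rho\ge2t$.

So $G[D_B]$ has minimum degree at least $t$ and contains a path $w_1\dots w_t$. From a neighbour of $w_t$ in $A$, grow a path on $t-1$ vertices in $G[D_A]$. Some neighbour of $w_1$ in $A$ is not on this path. Closing up through $u$ gives a cycle of length $2t+1$, a contradiction.

\underline{Case B. Some component of $H$ has $\sigma>0$.} Then there is a big core, and $\rho<2t+\frac1{t-1}$ by Claim \ref{big}. Whether or not this core lies in $D$, we have $n\ge4t+1$. By \eqref{small}, $\ell=6$, $n\le11$ and $\rho<5$. Then $\tau>\beta$ and $\rho>3$, so \eqref{key} gives $\sigma(H)>-2+\beta+\alpha=-1$.

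Suppose that $D$ contains no big core. Then $n=11$, and the rest of $H$ is a big core $K$ which is a component of $G-u$. It is complete and lies in $A$ by Lemma \ref{norm}. By \eqref{low}, $\rho>4.7$, so (P3) gives $\sigma(K)<8/1.7-4<1$. With Claim \ref{neg} we get $\sigma(H)<-1$, a contradiction.

So $D$ contains a big core $K$. Then $|D|\ge8$, and all big cores lie in $D$. Put $a=|K_A|\in\{3,4\}$. By (P2), $\sigma(K)\le3a-8$, and the $a-1$ vertices from Claim \ref{isol} account for at least $2a-3$. If $K$ is the only big core, then $\sigma(H)\le a-5\le-1$. Otherwise there are exactly two, and $n\ge9+(a-1)$ shows that both have $a=3$. Then $\sigma(H)\le1+1-3=-1$. This contradiction completes the proof.\qed

\section{Spectral stability}\label{s4}

For $1\le d\le t$, let $\mathcal G_d$ be the class of graphs of order $n$ and circumference less than $\ell$ in which no block is $s$-reducible with $1\le s<d$. It contains $W_d$ and $S$. In a member of $\mathcal G_d$, each block has order at most $\ell-d$ or at least $\ell$. So Lemma \ref{norm} applies.

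Throughout this section $G$ maximizes $\ra$ in $\mathcal G_d$. Thus $\rho\ge\ra(S)$ and $\rho\ge\ra(W_d)>\ell-d-1$. By Theorem \ref{gap}, it suffices to show that $G\in\{W_d,S\}$ for $d\ge2$, and that $G\in\{F,S\}$ for $d=1$. The next two lemmas are versions, for a single block, of the reduction to Kopylov's graphs in \cite{ALNS,feas}.

\begin{lem}\label{shape}
Each block $J$ of $G$ of order $N\ge\ell$ is a copy of $W_{N,\ell,s}$ with $\max\{2,d\}\le s\le t$. Its hubs include $u$ and are its $s$ heaviest vertices.
\end{lem}

\begin{proof}
By Lemma \ref{kop}, $J$ is $s$-reducible for some such $s$. Put $r=\ell-s$. List $V(J)$ as $v_1=u,v_2,\dots,v_N$ by nonincreasing weight. Let $W\cong W_{N,\ell,s}$ have the edges $v_iv_j$, $i<j$, with $i\le s$ or $j\le r$.

For initial segments $P\subseteq P'$ put $e_J(P,P')=\sum_{v\in P}|N_J(v)\cap P'|$. We claim that $e_J(P,P')\le e_W(P,P')$. This is clear if $|P|\le s$ or $|P'|\le r$. Otherwise reduce $J[P']$ to a set $C$ of $r$ vertices by deleting vertices of degree at most $s$. This gives
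\[
e_J(P,P')\le s(|P'|-r)+s|P\setminus C|+(r-1)|P\cap C| .
\]
As $r-1\ge s$, the right side is largest when $|P\cap C|=\min\{|P|,r\}$, and then it equals $e_W(P,P')$.

On $V(J)$, both $(x_v)$ and $(x_v^2)$ are nonnegative combinations of indicator vectors of initial segments. So replacing $J$ by $W$ does not decrease the quadratic form in \eqref{eig}. The new graph lies in $\mathcal G_d$, so $x$ is also its eigenvector for $\rho$. Comparing the equations at $v_1,\dots,v_s$ shows that these vertices dominate $J$. The equations at $v_j$, $j>r$, then show that $v_j$ has no other neighbour. Hence $J\subseteq W$, and so $J=W$.
\end{proof}

\begin{lem}\label{ends}
In Lemma \ref{shape}, $s\in\{d,t\}$.
\end{lem}

\begin{proof}
Suppose $d<s<t$, and let $h$ be the common weight of the hubs other than $u$. For an integer $j\in[d,t]$, replace $J$ by $W_{N,\ell,j}$ with $u$ as a hub; the new graph is in $\mathcal G_d$. Give the other hubs weight $h$, so that the hubs have total weight $h(j+\xi)$, where $\xi=1/h-1\ge0$. Give the vertices of $K_{\ell-2j}$ and of the independent set the positive weights
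\[
\frac{\beta h(j+\xi)}{(1+\beta)(j+\zeta)}\qquad\text{and}\qquad\frac{\beta h(j+\xi)}{\rho-\alpha j},\qquad\text{where }\ \zeta=\frac{\rho-\ell+1}{1+\beta}>-d .
\]
These are chosen so that \eqref{eig} holds at those vertices. The total weight of $V(J)$ becomes $h\psi(j)$, where
\[
\psi(j)=j+\xi+\frac{\beta}{1+\beta}\cdot\frac{(\ell-2j)(j+\xi)}{j+\zeta}+\frac{\beta(N-\ell+j)(j+\xi)}{\rho-\alpha j}.
\]
For $j=s$ we recover $x$.

On the real interval $[d,t]$ the last term is increasing and strictly convex. The middle term is a linear function plus a positive multiple of $(\xi-\zeta)/(j+\zeta)$. So $\psi$ is strictly convex if $\xi\ge\zeta$. If $\xi<\zeta$, then $(j+\xi)/(j+\zeta)$ is increasing and less than $1$. The middle term then has derivative at least $-2\beta/(1+\beta)\ge-1$, and $\psi$ is strictly increasing.

In either case $\psi(j)>\psi(s)$ for $j=d$ or $j=t$. For this $j$, the right side of the eigenvalue equation exceeds the left at every hub, and the equation holds at all other vertices. So $\ra$ has increased, a contradiction.
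\end{proof}

\noindent{\bf Proof of Theorems \ref{stab} and \ref{ext}.}
Now $B=\emptyset$, and each component $D$ of $H=G-u$ is of one of three kinds:
\begin{itemize}
\item[(i)] a clique of order at most $\ell-d-1$;
\item[(ii)] a clique $C$ of order $\ell-d-1$ with $p>0$ further vertices joined to its $d-1$ heaviest vertices, where $2\le d<t$;
\item[(iii)] a set of at least $\ell-1$ vertices such that $D\cup\{u\}$ spans $S_{|D|+1,\ell}$.
\end{itemize}
If $H$ is connected, then $G\in\{W_d,S\}$, and $G=S$ when $d=1$. So assume that $H$ is disconnected.

In kind (i) put $C=D$ and $p=0$. For kinds (i) and (ii), (P1) and (P2) give
\begin{equation}\label{one}
\sigma(D)+t(t-1)\le(|C|-t)(x(C)-t+1)-(t-d)p .
\end{equation}
Together with (P3), this shows that $\sigma(D)<0$ unless $D=K_{2t}$, which needs $d=1$ and $\ell$ even.

For kind (iii), let $h$ be the weight of the hubs in $D$. For even $\ell$, the two vertices of degree $t+1$ have weight $\beta(1+(t-1)h)/(\rho-\alpha t-1)\le\tau/2$. Hence, for either parity,
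\begin{equation}\label{three}
\sigma(D)+t(t-1)\le\tau-(t-1)(|D|-t)(1-h).
\end{equation}
In particular $\sigma(D)<0$.

\underline{Case A. Some $D$ is of kind (iii).} By \eqref{key} and \eqref{three}, some other component $D'$ has $\sigma(D')\ge0$. So $D'=K_{2t}$, and (P3) gives $\rho\le2t+\frac1{t-1}$. As $n\ge4t+2$, \eqref{small} and \eqref{low} give $t=2$, $n\le11$ and $4.5<\rho\le5$. There is only one such $D'$. Its vertices have weight $z<\frac23$, and $\sigma(D')=8z-4<2z$.

Subtracting the equation at a hub of $D$ from that at $u$, we get
\[
(\rho-\alpha|D|+\beta)(1-h)=\sum_{v\in A\setminus D}(\alpha+\beta x_v)\ge4z .
\]
So $(|D|-2)(1-h)\ge3\cdot4z/6=2z$. Then \eqref{three} gives $\sigma(H)+2<\tau$, contradicting \eqref{key}.

\underline{Case B. No component is of kind (iii), and $d=1$.} All components are cliques. By (P3), a clique of order $m$ has total weight $\beta m/(\rho-m+\beta)$, which is strictly convex on $[0,\ell-2]$. Suppose that two cliques have orders $m_1\le m_2<\ell-2$. Move a vertex from the first to the second and assign weights by (P3). All equations still hold except at $u$, where the right side grows. So $\ra$ increases, which is impossible. Hence $G=F$.

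\underline{Case C. No component is of kind (iii), and $d\ge2$.} All components have $\sigma<0$. By \eqref{key}, each therefore has $\sigma>-t(t-1)$. By \eqref{one}, each is either a clique of order less than $t$, or has $|C|>t$ and $x(C)>t-1$. Call the latter \emph{heavy}. If none is heavy, then $\sigma(H)\le-(t-1)(n-1)$, contradicting \eqref{key}.

\underline{Case C.1. There are two heavy components $D_1,D_2$.} Put $E_i=\sigma(D_i)+t(t-1)$. By \eqref{key}, \eqref{one} and $|C_i|\le2t-1$,
\[
t(t-1)\le E_1+E_2\le(t-1)\big(x(C_1)+x(C_2)-2t+2\big).
\]
Hence $\rho\ge X\ge3t-2$, and $\rho-|C_i|+1\ge t+d-2$. Summing \eqref{eig} over $C_i$ gives
\[
(\rho-|C_i|+1)x(C_i)\le|C_i|+(d-1)p_i ,
\]
so $x(C_i)<2+p_i/2$. If $p_i>0$, then $d<t$ and $(|C_i|-t)/2\le(t-d+1)/2\le t-d$. Thus \eqref{one} gives $E_i<(|C_i|-t)(3-t)\le t(t-1)/2$ for both $i$, a contradiction.

\underline{Case C.2. There is exactly one heavy component.} Put $r=\ell-d-1$. The $d-1$ heaviest vertices of its clique $C$ have total weight $\eta>(d-1)(t-1)/r$. Delete the edges of all other components of $H$, and join their vertices to these $d-1$ vertices. The result is a subgraph of $W_d$.

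Consider a vertex of weight $z$ in a deleted clique of order $m<t$. In the quadratic form it loses $(m-1)z^2$ and gains at least $2\beta z\eta$. We have $(2d-3)(r-t+1)\ge(d-1)(t-d+1)\ge t-1$, that is, $r\le2(d-1)(r-t+1)$. Since $\rho>r$, (P3) gives
\[
(m-1)z<\frac{\beta(t-1)}{r-t+1}<2\beta\eta .
\]
So the form increases and $\ra(W_d)>\rho$, a contradiction. The proof is complete.\qed

\section{The problems of Ge--Ning and Nikiforov}\label{s5}

We first deal with the lengths $3$ and $4$. Nikiforov \cite{N17} proved that a triangle-free graph of order $n$ has $\ra\le\max\{\ra(T),\ra(K_{1,n-1})\}$. Note that $K_{1,n-1}$ is a proper subgraph of $S_{n,5}$.

A $C_4$-free graph has $\ra<\ra(S_{n,5})$. Indeed, we may add bridges to make it connected. Then every vertex of $H$ has at most one neighbour in $A$. With $\ell=5$ this gives $\sigma(H)\le-(n-1)<-2$, and Lemma \ref{main} applies.

\medskip\noindent{\bf Proof of Corollary \ref{cor}.}
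(a) Put $\ell=n-k+1$. The hypothesis says that $\ell-2\ge2k/\beta+1$. So $\ell\ge5$, $F=L_{n,k}$ and $\ra(T)\le\lceil n/2\rceil\le\ell-2$. Also $\ell-2\ge\max\{t,\alpha(n-1)\}$. Direct substitution gives
\[
\phi(\ell-2)\ge t(t-1-k/\beta)\ge0\ \text{ for odd }\ell,\qquad
\phi(\ell-2)=t(t+1-k/\beta)>2\ \text{ for even }\ell.
\]
Hence $\ra(S)\le\ell-2<\ra(L_{n,k})$. By Theorem \ref{ext}, $L_{n,k}$ is the unique extremal $C_\ell$-free graph.

For $5\le j<\ell$, the graphs $F_{n,j}$ and $S_{n,j}$ are $C_\ell$-free and different from $L_{n,k}$, so they have smaller $\ra$. By Theorem \ref{ext} and the remarks above, $G$ contains $C_j$ for all $3\le j<\ell$ as well.

(b) We have $\ra(T)=n/2+O(1)$, and therefore
\[
\beta\phi(\ra(T))=\tfrac14n^2f(2t/n)+O(n),\qquad f(z)=\beta z^2-(3-4\alpha)z+1-2\alpha .
\]
The function $f$ has negative derivative on $[0,\frac12]$ and vanishes at $\gamma\in(0,\frac12)$. For a suitable $M$ and large $n$, Lemma \ref{main} now shows that $\ra(S_{n,\ell})<\ra(T)$ for $5\le\ell\le\gamma n-M$, and that $\ra(S_{n,\ell})>\ra(T)$ for $\ell=\lfloor\gamma n+M\rfloor$. The second inequality proves sharpness.

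Splitting off the adjacency matrix of the spanning star gives $\ra(F)\le\max\{\alpha(n-1),\ell-2\}+\sqrt n$. This is less than $\ra(T)$ for $\ell\le\gamma n$ and large $n$. Theorem \ref{ext} and the remarks above finish the proof.\qed

\section{A concluding remark}

Theorem \ref{stab} goes beyond Theorem \ref{ext} when $\ra(F)>\mu$, for instance in the whole range of Corollary \ref{cor}(a). We have not described the $C_\ell$-free graphs with $\ra$ slightly below $\mu$. A theorem of that kind must allow subgraphs of $S$ and, for odd $\ell$, nearly bipartite graphs. It would be interesting to find the exact threshold above which a $C_\ell$-free graph is bipartite, is a subgraph of $S$, or has a block of order $\ell-1$.

\begin{thebibliography}{99}\small
\bibitem{ALNS} J. Ai, H. Lei, B. Ning and Y. Shi, Graph operations and a unified method for kinds of Tur\'an-type problems on paths, cycles and matchings, arXiv:2312.08226.
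\bibitem{B} J. A. Bondy, Large cycles in graphs, Discrete Math. 1 (1971), 121--132.
\bibitem{CDT} S. Cioab\u{a}, D. N. Desai and M. Tait, The spectral even cycle problem, Comb. Theory 4 (2024).
\bibitem{feas} Extremal problems for feasible and weakly feasible parameters in graphs of large minimum degree, arXiv:2612.08851.
\bibitem{FS} R. J. Faudree and R. H. Schelp, Path connected graphs, Acta Math. Acad. Sci. Hungar. 25 (1974), 313--319.
\bibitem{FKL} Z. F\"uredi, A. Kostochka and R. Luo, Avoiding long Berge cycles, arXiv:1805.04195.
\bibitem{GN} J. Ge and B. Ning, Spectral radius and Hamiltonian properties of graphs, II, arXiv:1606.08530.
\bibitem{K} G. N. Kopylov, Maximal paths and cycles in a graph, Dokl. Akad. Nauk SSSR 234 (1977), 19--21.
\bibitem{KL} P. Kuang, F. Liu, S. Sun, Y. Wang and J. Zeng, Tight bound for Nikiforov's spectral even-cycle conjecture, arXiv:2606.06987.
\bibitem{LN} B. Li and B. Ning, The stability method, eigenvalues and cycles of consecutive lengths, arXiv:2102.03855.
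\bibitem{N08} V. Nikiforov, A spectral condition for odd cycles in graphs, Linear Algebra Appl. 428 (2008), 1492--1498.
\bibitem{N10} V. Nikiforov, The spectral radius of graphs without paths and cycles of specified length, Linear Algebra Appl. 432 (2010), 2243--2256.
\bibitem{N17} V. Nikiforov, Merging the $A$- and $Q$-spectral theories, Appl. Anal. Discrete Math. 11 (2017), 81--107.
\bibitem{NY} V. Nikiforov and X. Yuan, Maxima of the $Q$-index: forbidden even cycles, Linear Algebra Appl. 471 (2015), 636--653.
\bibitem{NZ} B. Ning and M. Zhai, Nikiforov's spectral consecutive cycle problem and the connected-matching method, arXiv:2607.24361.
\bibitem{P} L. P\'osa, On the circuits of finite graphs, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 8 (1963), 355--361.
\bibitem{W} D. R. Woodall, Sufficient conditions for circuits in graphs, Proc. London Math. Soc. 24 (1972), 739--755.
\bibitem{Y} X. Yuan, Maxima of the $Q$-index: forbidden odd cycles, Linear Algebra Appl. 458 (2014), 207--216.
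\bibitem{Z} W. Zhang, The spectral radius, maximum average degree and cycles of consecutive lengths of graphs, Graphs Combin. 40 (2024).
\end{thebibliography}
\end{document}
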